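# Sample-path large deviations for unbounded additive functionals of reversible Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a reversible Markov process with a spectral gap, and let $f\ge0$ have finite stationary moments of all orders. We find the logarithmic asymptotics of all upper deviations of $\int_0^tf(X_s)\,ds$ that lie beyond the central limit scale and are not exponentially rare in $t$. The Donsker–Varadhan rate function does not see these deviations. Their cost is the infimal convolution of the Gaussian rate with a concave function $H$, which is given by a variational formula over nonnegative subsolutions of a Feynman–Kac equation. We assume no regeneration structure, no scaling and no regularity of tails. A nondegenerate sample-path large deviation principle with sublinear speed holds in the $M_1'$ topology exactly when $H$ is sublinear and regularly varying.

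## 1. Introduction

This paper concerns the large deviations of $A(t)=\int_0^tf(X_s)\,ds$, where $f\ge 0$ is unbounded and $X$ is a reversible Markov process with a spectral gap. Such processes include the M/M/1 queue, Langevin diffusions with log-concave invariant law, and high-temperature Glauber dynamics on an infinite lattice.

The classical approach is that of Donsker and Varadhan [10]; see also [17, 22]. Let $X$ have generator $L$ and invariant law $\pi$. The upper tail of $A(t)/t$ is then described by the Legendre transform of $\Lambda(\theta)$, the top of the spectrum of $L+\theta f$. For many natural functionals, including the mean queue length, $\Lambda(\theta)=\infty$ for all $\theta>0$. The rate function then vanishes above the mean and identifies neither the speed nor the rate.

Bazhba, Blanchet, Rhee and Zwart [5] solved this problem for the $p$-th power of Lindley's recursion. They obtained a sample-path large deviation principle (LDP) with speed $n^{1/(1+p)}$, and they named a general theory for geometrically ergodic processes as the larger aim. The sharp results known to us, before and since, treat particular models whose large excursions have an explicit scaling. We give a general theory in the reversible case. Our contributions are as follows.

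A) Put $m=\pi(f)$, fix $a>m$, and define
$$H(x)=\inf\Big\{\theta x+\log\frac{\pi(u^2)}{\pi(u)^2}:\ \theta>0,\ u\ge0,\ Lu+\theta(f-a)u\ge0\Big\}.$$
With $\sigma^2$ the asymptotic variance, Theorem 2.2 states that
$$-\log\mathbf P\big(A(t)-mt>x\big)\sim\inf_{0\le y\le x}\Big\{H(y)+\frac{(x-y)^2}{2\sigma^2t}\Big\}$$
whenever $x/\sqrt t\to\infty$ and either side is $o(t)$. The same function $H$ gives the tail of the fluid queue fed at rate $f(X_t)$ (Theorem 2.3).

B) Theorem 2.1 gives a necessary and sufficient condition for a sample-path LDP with sublinear speed. Apart from one linear boundary case, the pure-jump form of the rate function in [5] is the only one possible.

C) The formula for $H$ has a dual in terms of Lyapunov functions, so test functions bound $H$ from both sides. We use this to compute $H$ for the M/M/1 queue and for Langevin diffusions. We also show that every concave function growing faster than $\log x$ and more slowly than $x$ occurs.

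The formula can be read as follows. Suppose that $f-a$ is rewarded at rate $\theta$. A subsolution $u$ describes a regime in which the reward pays for the cost of staying. The quantity $\log(\pi(u^2)/\pi(u)^2)$ is the one-time price of reaching that regime. The eigenvalue $\Lambda(\theta)$ ignores this price, which is harmless at linear speed but decisive below it.

Our proofs use reversibility and continuous time. In particular, the theorem of [5] for general increments is not a special case of ours.

For independent summands, the competition between a Gaussian term and one large jump goes back to Nagaev [18]; see also [7], and [4] for sample paths. Areas under queues are studied in [6, 11, 15]. For the Ornstein–Uhlenbeck process, sublinear speeds were predicted in [19] and a first-order transition in [20]. Rigorous asymptotics for diffusions, for deviations of order $t$, appear in [3, 12]. For general processes, [1, 8, 13, 23] give upper bounds.

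Several of our tools are known. Chernoff bounds through Feynman–Kac norms are from [22]. The splitting of a test function into its mean and a remainder follows [8]. Form bounds obtained from Lyapunov functions are used in [13], and the test functions of Appendix B are of Agmon type [2]. The concavity of $H$ is related to the complete monotonicity of passage times of reversible chains [16].

Section 2 states the results, and Section 3 derives the sample-path LDP from the tail asymptotics. These are proved in Section 4, with the technical lemmas deferred to Section 5. The appendices contain standard facts and the examples.

## 2. Model description and main results

### 2.1. Preliminaries

Let $X$ be a right-continuous Markov process on a Polish space, reversible with respect to a probability measure $\pi$. Its semigroup $P_t=e^{tL}$ is self-adjoint on $L^2(\pi)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\pi)$, and $\mathcal E(w)=\mathcal E(w,w)$ for the Dirichlet form. Inequalities between functions hold $\pi$-a.e.

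The stationary process has law $\mathbf P$. We write $\mathbf P_\nu$ when the initial law is a fixed $\nu$ with bounded density relative to $\pi$. On a countable space this allows a deterministic initial state.

**Assumption 2.1.** There is $\gamma>0$ such that $\mathcal E(w)\ge\gamma\|w-\pi(w)\|^2$ for all $w\in D(\mathcal E)$.

**Assumption 2.2.** The function $f$ is nonnegative and not constant, and $\pi(f^k)<\infty$ for all $k\ge1$.

Let $m=\pi(f)$, and let $g$ be the mean-zero solution of $-Lg=f-m$. The asymptotic variance is $\sigma^2=2\mathcal E(g)\in(0,\infty)$. Put
$$\Lambda(\theta)=\sup\{\theta\pi(fw^2)-\mathcal E(w):\ w\in D(\mathcal E),\ \|w\|=1\}.$$

**Definition 2.1.** For $\theta,r>0$, a *$(\theta,r)$-subsolution* is a nonzero $u\in D(L)$ with $u\ge0$ and $Lu+\theta fu\ge ru$. With $\inf\emptyset=\infty$, set
$$c(\theta,r)=\inf\Big\{\log\frac{\pi(u^2)}{\pi(u)^2}:\ u\text{ is a }(\theta,r)\text{-subsolution}\Big\}.$$
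Fix $a>m$. Define $H(0)=0$ and
$$H(x)=\inf_{\theta>0}\{\theta x+c(\theta,a\theta)\},\qquad x>0.$$

Since $c\ge0$, the function $H$ is concave and nondecreasing, and $H(x)/x$ is nonincreasing. It may be identically infinite on $(0,\infty)$.

**Proposition 2.1.** (i) $H(x)/\log x\to\infty$ as $x\to\infty$.

(ii) $H(x)=o(x)$ if and only if $\Lambda(\theta)=\infty$ for every $\theta>0$.

So $H$ is sublinear exactly when the Donsker–Varadhan rate function vanishes above the mean.

### 2.2. Sample-path large deviations

Let $\bar Y_n(s)=A(ns)/n$ for $s\in[0,1]$. We equip $\mathbb D[0,1]$ with the $M_1'$ metric of [5]. To define it, complete the graph of each path by vertical segments at the jumps, with $\xi(0-)=0$. The distance between two paths is the infimum of the uniform distances between continuous order-preserving parametrizations of their graphs.

Let $\alpha\in(0,1]$. If $\xi(s)=ms+\zeta([0,s])$ for a finite measure $\zeta\ge0$ on $[0,1]$, set
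$$I_\alpha(\xi)=\begin{cases}\sum_s\zeta(\{s\})^\alpha&\text{if }\alpha<1\text{ and }\zeta\text{ is purely atomic},\\ \zeta([0,1])&\text{if }\alpha=1.\end{cases}$$
In all other cases set $I_\alpha(\xi)=\infty$.

**Theorem 2.1.** *Let $v_n\to\infty$ with $v_n=o(n)$. The following are equivalent.*

*(a) Under $\mathbf P_\nu$, $\bar Y_n$ satisfies an LDP in $(\mathbb D[0,1],M_1')$ with speed $v_n$ and a good rate function that is finite at some path with $\xi(1)>m$.*

*(b) $H$ is regularly varying with some index $\alpha\in(0,1]$, and $H(n)/v_n\to\mathcal B\in(0,\infty)$.*

*In that case the rate function is $\mathcal BI_\alpha$.*

The proof, in Section 3, treats $\bar Y_n$ as a random measure. It uses the tail asymptotics below and the near-independence of separated time intervals.

### 2.3. Tail asymptotics

Regular variation of $H$ can fail, but the next result does not need it. Define
$$J_t(x)=\inf_{0\le y\le x}\Big\{H(y)+\frac{(x-y)^2}{2\sigma^2t}\Big\}.$$

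**Theorem 2.2.** *Let $t\to\infty$ along any sequence, and let $x=x_t$ satisfy $x/\sqrt t\to\infty$. If either side of*
$$-\log\mathbf P_\nu\big(A(t)-mt>x\big)\sim J_t(x)\tag{2.1}$$
*is $o(t)$, then (2.1) holds.*

**Corollary 2.1.** *(i) If $H(x)=o(x)$, then for every $b>0$,*
$$-\log\mathbf P_\nu\big(A(t)>(m+b)t\big)\sim H(bt).$$
*In particular, the asymptotics of $H$ then do not depend on $a$.*

*(ii) Let $H$ be regularly varying with index $\alpha\in(0,1)$, and let $x_t>0$ solve $x_t^2=tH(x_t)$. For $z>0$,*
$$-\frac{\log\mathbf P_\nu(A(t)-mt>zx_t)}{H(x_t)}\to\min_{0\le y\le z}\Big\{y^\alpha+\frac{(z-y)^2}{2\sigma^2}\Big\}.$$

The minimizer in (ii) jumps from zero to a positive value as $z$ increases. This is the first-order transition predicted in [20] for the Ornstein–Uhlenbeck process.

Next let $Q=\sup_{t\ge0}(A(t)-at)$. This is distributed as the stationary content of a fluid queue with input rate $f(X_t)$ and service rate $a$.

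**Theorem 2.3.** *If $\pi(f>a)>0$, then $-\log\mathbf P(Q>x)\sim H(x)$ as $x\to\infty$.*

For reversible input, this extends the exponential asymptotics of Glynn and Whitt [14] to sources with infinite effective bandwidth. Its proof uses the spectral gap only through the polynomial bound (A.1).

Finally, we compute $H$ in three cases. The proofs are in Appendix B.

**Proposition 2.2.** *In each case below, $H(x)\sim\inf_{\theta>0}\{\theta x+c^*(\theta)\}$.*

*(i) $X$ is the M/M/1 queue length with rates $\lambda<\mu$, and $f$ is nondecreasing and unbounded with $\log f(k)=o(k)$. With $\gamma=(\sqrt\mu-\sqrt\lambda)^2$,*
$$c^*(\theta)=2\sum_{k\ge0}\operatorname{arcosh}\Big(1+\frac{(\gamma-\theta f(k))^+}{2\sqrt{\lambda\mu}}\Big).$$

*(ii) $Lw=w''-\operatorname{sgn}(x)|x|^\kappa w'$ on $\mathbb R$, and $f(x)=|x|^p$ with $p>2\kappa>0$. Here*
$$c^*(\theta)=\int_0^\infty\sqrt{(x^{2\kappa}-4\theta x^p)^+}\,dx.$$

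*(iii) $Lw=\pi(w)-w$ and $f$ is essentially unbounded. Here $c^*(\theta)=-\log\pi(\theta f\ge1)$. Every concave $H_0$ with $H_0(0)=0$ and $\log x\ll H_0(x)\ll x$ satisfies $H_0\sim H$ for some process of this kind.*

If $c^*(\theta)\sim D\theta^{-\alpha/(1-\alpha)}$ as $\theta\downarrow0$, this gives
$$H(x)\sim\Big(\frac D{1-\alpha}\Big)^{1-\alpha}\Big(\frac x\alpha\Big)^\alpha .$$
For $f(k)=k^p$ in (i), we get $\alpha=1/(1+p)$, as in [5]. For $p=1$ we get $D=(\lambda+\mu)\log(\mu/\lambda)-2(\mu-\lambda)$, which agrees with the exponent in [15]. In (ii), $\alpha=(1+\kappa)/(p+1-\kappa)$. This exponent was obtained in [3] for $\kappa\le1$, where the case $\kappa>1$ was left for future work.

## 3. Proof of the sample-path LDP

Let $\mathcal M$ be the space of finite measures on $[0,1]$ with the weak topology. We identify a measure with its distribution function, so that $\mathcal M\subset\mathbb D[0,1]$. The letter $\Delta$ denotes a closed subinterval of $[0,1]$ of positive length, and $\Delta^\circ$ is its interior relative to $[0,1]$.

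**Lemma 3.1.** *The inclusion $\mathcal M\to(\mathbb D[0,1],M_1')$ is continuous, and $I_\alpha$ is a good rate function on $\mathcal M$. If $\zeta=\xi-m\,ds\ge0$, then*
$$I_\alpha(\xi)=\sup\sum_i\zeta(\Delta_i^\circ)^\alpha,\tag{3.1}$$
*where the supremum is over finite disjoint families $(\Delta_i)$.*

*Proof.* Let $\xi_n\to\xi$ weakly. Parametrize each completed graph proportionally to the sum of its two coordinates. These curves are uniformly Lipschitz. Any uniform subsequential limit is a monotone curve from $(0,0)$ to $(1,\xi(1))$ that passes through $(s,\xi(s))$ at every continuity point $s\in(0,1)$. It therefore parametrizes the graph of $\xi$, which proves continuity.

Formula (3.1) is clear for $\alpha=1$, so let $\alpha<1$. If $\zeta$ is purely atomic, subadditivity of $y^\alpha$ gives one inequality, and short intervals around the atoms give the other. If the nonatomic part has mass $b>0$, choose $k$ disjoint intervals that each carry at least $b/(2k)$ of it. The sum is then at least $k^{1-\alpha}(b/2)^\alpha$, which is unbounded in $k$.

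The set $\{\xi\ge m\,ds\}$ is closed, so (3.1) shows that $I_\alpha$ is lower semicontinuous. Its level sets have bounded total mass and are therefore compact. ∎

**Lemma 3.2.** *Under (b), $\bar Y_n$ satisfies the LDP in $\mathcal M$ with speed $v_n$ and rate function $\mathcal BI_\alpha$.*

*Proof.* Condition (b) implies $H(x)=o(x)$. By Corollary 2.1(i), for $y>0$,
$$\log\mathbf P\big(\bar Y_n(\Delta)>m|\Delta|+y\big)\sim-\mathcal Bv_ny^\alpha .$$
Disjoint intervals $\Delta_i$ are separated by a time of order $n$. Lemma A.1(ii) therefore gives, for $y_i>0$,
$$v_n^{-1}\log\mathbf P\big(\bar Y_n(\Delta_i)>m|\Delta_i|+y_i\text{ for all }i\big)\to-\mathcal B\sum_iy_i^\alpha.\tag{3.2}$$
Under $\mathbf P_\nu$ the upper bound in (3.2) always holds, and the limit holds if no $\Delta_i$ contains $0$.

*Upper bound.* Taking $\Delta=[0,1]$ gives exponential tightness, so it suffices to bound the probability of a neighborhood of each $\xi$ (see [9, §1.2]).

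If $\xi\ge m\,ds$ fails, there are $\Delta$ and $m'<m$ with $\xi(\Delta)<m'|\Delta|$. This inequality defines an open set, whose probability is exponentially small in $n$ by (A.2).

Otherwise, use the open sets $\{\xi':\xi'(\Delta_i^\circ)>m|\Delta_i|+y_i\text{ for all }i\}$ with $0<y_i<\zeta(\Delta_i^\circ)$. Then (3.1) and (3.2) give the required bound.

*Lower bound.* Let $G$ be open and let $\xi\in G$ have finite rate. Then $G$ contains a measure $m\,ds+\sum_{i\le k}y_i\delta_{s_i}$ with distinct $s_i\in(0,1)$ and $\sum y_i^\alpha\le I_\alpha(\xi)$. For $\alpha<1$, obtain it by discarding small atoms and moving those at the endpoints. For $\alpha=1$, discretize $\zeta$.

Choose disjoint intervals $\Delta_i\subset(0,1)$ around the $s_i$. Take them so short that $m\,ds+\zeta'\in G$ whenever $\zeta'\ge 0$ is carried by $\bigcup\Delta_i$ and $\zeta'(\Delta_i)=y_i$ for all $i$. The set
$$K=\{\xi':\xi'(\Delta_i)\ge m|\Delta_i|+y_i\text{ for all }i\}$$
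is closed. For $\zeta'\ge0$,
$$I_\alpha(m\,ds+\zeta')\ge\sum_i\zeta'(\Delta_i)^\alpha+\zeta'\Big([0,1]\setminus\bigcup_i\Delta_i\Big)^\alpha .$$
Hence $I_\alpha>\sum y_i^\alpha$ on the closed set $K\setminus G$. Since $I_\alpha$ is good, its infimum there is also strictly larger. By the upper bound and (3.2), $\mathbf P_\nu(\bar Y_n\in K\setminus G)$ is negligible compared with $\mathbf P_\nu(\bar Y_n\in K)$. Thus
$$\liminf v_n^{-1}\log\mathbf P_\nu(\bar Y_n\in G)\ge-\mathcal BI_\alpha(\xi).\qquad∎$$

*Proof of Theorem 2.1.* The two lemmas and the contraction principle show that (b) implies (a), with the stated rate function.

Assume (a), with rate function $I$, and put $\Phi(y)=\inf\{I(\xi):\xi(1)\ge m+y\}$. The map $\xi\mapsto\xi(1)$ is continuous. So $\Phi$ is nondecreasing, finite at some $y>0$, and tends to infinity. For all but countably many $y>0$,
$$-v_n^{-1}\log\mathbf P_\nu\big(A(n)>(m+y)n\big)\to\Phi(y).$$
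For small such $y$, Theorem 2.2 gives $J_n(ny)=o(n)$. Since
$$J_t(x)\ge\min\{H(x/2),\ x^2/(8\sigma^2t)\},\tag{3.3}$$
we get $H(x)=o(x)$. Corollary 2.1(i) then shows that $H(ny)/v_n\to\Phi(y)$ outside a countable set.

Both $H(x)$ and $x/H(x)$ are nondecreasing. It follows that the limit exists and lies in $(0,\infty)$ for every $y>0$, and that $H(xy)/H(x)$ converges as the real variable $x\to\infty$. So $H$ is regularly varying with an index $\alpha\in[0,1]$. Finally, $\alpha>0$ because $\Phi$ is unbounded. ∎

## 4. Tail asymptotics for the additive functional

Below, $\epsilon>0$ is small. Constants $C$ may depend on the model and on $\epsilon$, but not on $t,x,y$ or $\theta$. For bounded $W$ we use the Feynman–Kac formula
$$e^{s(L+W)}w(z)=\mathbf E_z\big[e^{\int_0^sW(X_{s'})ds'}w(X_s)\big].$$
This semigroup is self-adjoint, preserves positivity, and is monotone in $W$.

### 4.1. The dual variational problem and related estimates

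The three lemmas below are proved in Section 5. The first identifies $e^{-c/2}$ as the least $L^2$ violation of a Lyapunov inequality. It also shows that a large $c(\theta,r)$ lets us restore an exponential moment by removing a small part of $f$.

**Lemma 4.1.** *Let $\theta,r>0$.*

*(i) For every nonnegative $v\in D(L)$,*
$$e^{-c(\theta,r)/2}\le\|(1+Lv+\theta fv-rv)^+\|.$$
*If $f$ is bounded, the infimum of the right side over $v$ equals the left side.*

*(ii) Let $B>0$, let $F=f\wedge B$, and let $c\le c(\theta,r)$ be finite. There are $\tilde f$ with $0\le\tilde f\le F$ and $V\in L^2(\pi)$ with $V\ge1$ such that, for all $s\ge0$,*
$$\|(F-\tilde f)V\|\le2Be^{-c/2},\qquad e^{s(L+\theta\tilde f)}V\le e^{rs}V,\qquad\|e^{s(L+\theta\tilde f)}\|\le e^{rs}.$$

*(iii) If $\Lambda(\theta)>r$, then $c(\theta,r)<\infty$.*

The second lemma shows that every such truncation obeys a Gaussian bound with the correct variance.

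**Lemma 4.2.** *There is $\eta_*\in(0,1]$, depending only on $\epsilon$, $L$ and $f$, with the following property. Let $\tilde f$ be bounded with $0\le\tilde f\le f$, and suppose that $\|e^{s(L+\theta\tilde f)}\|\le e^{\epsilon\gamma s}$ for all $s$. If $0<\eta\le\min\{(1-2\epsilon)\theta,\eta_*\}$, then the spectrum of $L+\eta(\tilde f-m)$ is bounded above by $(1+\epsilon)\sigma^2\eta^2/2$. Its spectral subspace for $(-\epsilon\gamma,\infty)$ has dimension at most one.*

The third combines a sequence of truncations, each with its own Chernoff parameter.

**Lemma 4.3.** *Let $F$ be bounded, $b\in\mathbb R$, $q\in[1/2,1)$, $\eta_0>0$ and $\eta_j=q^j\eta_0$. For $0\le j\le N$, let $f_j=F-\rho_j$ with $\rho_j\ge0$ bounded, and put $S_s^{j,\eta}=e^{s(L+\eta(f_j-b))}$. Suppose that for all $s\ge0$ and $0<\eta\le\eta_j$,*
$$\|S_s^{j,\eta}\|\le e^{\Gamma(\eta)s},\qquad\|\rho_jS_s^{j,\eta}1\|\le D_je^{\Gamma(\eta)s}.\tag{4.1}$$
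*Then*
$$\mathbf P\Big(\int_0^t(F(X_s)-b)\,ds>y\Big)\le e^{2+\Gamma(\eta_0)t-\eta_0y}+2e^2\eta_0^2t^2\Big(\sum_{j<N}D_j^2e^{\Gamma(\eta_{j+1})t-\eta_{j+1}y}+D_N^2\Big).$$

We also need the variational problem with $r$ held fixed. Set $H_r(0)=0$ and $H_r(y)=\inf_\theta\{\theta y+c(\theta,r)\}$ for $y>0$. Define $J_t^r$ from $H_r$ in the same way as $J_t$ is defined from $H$. Since $c(\theta,r)\ge c(\theta,a\theta)$ for $\theta\le r/a$,
$$H_r(y)\ge\min\{H(y),\ ry/a\}.\tag{4.2}$$
For fixed $t$ and $y$, write
$$\psi(\theta)=\max_{0\le\eta\le\theta}\Big\{\eta y-\frac{\sigma^2t\eta^2}2\Big\}=\min_{0\le z\le y}\Big\{\theta z+\frac{(y-z)^2}{2\sigma^2t}\Big\}.$$
This function is concave and nondecreasing, with $\psi(0)=0$. It satisfies
$$\min\Big\{\frac{\theta y}2,\frac{y^2}{2\sigma^2t}\Big\}\le\psi(\theta)\le\theta y,\qquad J_t^r(y)\le c(\theta,r)+\psi(\theta).\tag{4.3}$$

### 4.2. Proof of Theorems 2.2 and 2.3

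The theorems rest on two propositions, which are proved in Sections 4.3 and 4.4.

**Proposition 4.1.** *For all $b\ge a$, $\theta>0$ and $y\ge1$,*
$$e^{-\theta(y+2)-c(\theta,b\theta)}\le C\min\Big\{\sup_{s\ge0}\mathbf P(A(s)>bs+y),\ \mathbf P(A(y/b)>y)\Big\}^{1-\epsilon},$$
*where $C$ does not depend on $b$.*

**Proposition 4.2.** *For every $\epsilon$ there are $r,\delta>0$ such that, for all large $y$ and all $0<t\le y^2$,*
$$\mathbf P(A(t)-mt>y)\le C\exp\big(-(1-\epsilon)\min\{J_t^r(y),\delta y\}\big).$$

*Proof of Proposition 2.1.* Proposition 4.1 with $b=a$, together with (A.1), gives $e^{-H(y+2)}\le C_ky^{-k}$ for every $k$. This proves (i).

If $\Lambda=\infty$ on $(0,\infty)$, then $c(\theta,a\theta)<\infty$ for all $\theta$ by Lemma 4.1(iii). Hence $H(x)=o(x)$.

Otherwise, convexity and $\Lambda(0)=0$ give $\Lambda(\theta)\le\epsilon\gamma$ for some $\theta>0$. Apply Lemma 4.2 to $\tilde f=f\wedge B$ and let $B\to\infty$. This gives $\mathbf Ee^{\eta(A(s)-as)}\le1$ for some $\eta>0$ and all $s$. So $\mathbf P(A(s)>as+y)\le e^{-\eta y}$, and Proposition 4.1 yields $\liminf H(y)/y>0$. ∎

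Together, the two propositions give a converse to (4.2).

**Lemma 4.4.** *For every $\epsilon$ there is $\delta>0$ such that, for all small $r$ and all large $y$,*
$$H(y)\ge(1-\epsilon)\min\{H_r(y),\delta y\}.$$

*Proof.* Since $H_r$ increases with $r$, one value of $r$ suffices. Take $r$ and $\delta\le2(a-m)/\sigma^2$ from Proposition 4.2. Put $M=\min\{H_r(y),\delta y\}$ and $y'=y+(a-m)s$. For large $y$ we have $s\le y'^2$ for all $s$.

If $z\ge y$, then $H_r(z)\ge M$. If $z<y$, then
$$H_r(z)+\frac{(y'-z)^2}{2\sigma^2s}\ge\frac{Mz}y+\frac{2(a-m)(y-z)}{\sigma^2}\ge M.$$
Thus $J_s^r(y')\ge M$, and $\mathbf P(A(s)>as+y)\le Ce^{-(1-\epsilon)M}$ for every $s$. Proposition 4.1 now gives $H(y+2)\ge(1-\epsilon)^2M-C$. We have $H(y)\ge\frac y{y+2}H(y+2)$, and $M\to\infty$ by (4.2). The claim follows after renaming $\epsilon$. ∎

*Proof of Theorem 2.2.* Suppose first that $J=J_t(x)$ is $o(t)$. Then $J\to\infty$ by (3.3). Also $J\le x^2/(2\sigma^2t)$, so $J^2\le(J/t)\,x^2/(2\sigma^2)$ and $J=o(x)$.

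*Upper bound on the probability.* By (4.2) and (4.3) with $y=x$, we have $J_t^r(x)\ge\min\{J,\psi(r/a)\}=J$ for large $t$. Proposition 4.2 and $\mathbf P_\nu\le C\,\mathbf P$ bound the probability by $Ce^{-(1-\epsilon)J}$.

*Lower bound on the probability.* Choose $y$ that attains the infimum defining $J$ to within $1$. Replace it by $0$ if $y\le\epsilon x$. In either case,
$$H(y)+\frac{(x-y)^2}{2\sigma^2t}\le\frac{J+1}{(1-\epsilon)^2}.\tag{4.4}$$
If $y>0$, then $H(y)\le J+1=o(y)$. By Lemma 4.4 there are a fixed $r$ and some $\theta=\theta_t$ with
$$\theta y+c(\theta,r)\le\frac{H(y)}{1-\epsilon}+1.$$
In particular $\theta\to0$. Apply Proposition 4.1 with $b=r/\theta$, and put $\ell=y/b=\theta y/r=O(J)$. We obtain
$$\mathbf P(A(\ell)\ge y)\ge\exp\big(-(1-\epsilon)^{-2}H(y)-C\big).\tag{4.5}$$
If $y=0$, then (4.5) holds with $\ell=0$.

Set $\ell'=3J/\gamma$, $t'=t-\ell-2\ell'$ and $z=x-y+\epsilon\sigma\sqrt{2Jt}$. Then $t'\sim t$ and $\sqrt t\ll z\ll t$. Consider the events
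$$E_1=\{A(\ell'+\ell)-A(\ell')\ge y\},\qquad E_2=\{A(t)-A(t-t')>mt'+z\}.$$
Since $m(\ell+2\ell')=O(J)=o(\sqrt{Jt})$, their intersection implies $A(t)-mt>x$ for large $t$. By (4.4), (4.5) and parts (ii) and (iv) of Lemma A.1,
$$\mathbf P_\nu(E_1\cap E_2)\ge\mathbf P(E_1)\mathbf P(E_2)-Ce^{-3J}\ge e^{-(1+O(\epsilon))J}.$$
Letting $\epsilon\downarrow0$ proves (2.1).

Finally, suppose that the left side of (2.1), which we call $R$, is $o(t)$, but that $J_t(x)\ge\delta t$ along a subsequence. The function $J_t$ is continuous and vanishes at $0$. So there is $x'\le x$ with $J_t(x')=\sqrt{t(R+1)}=o(t)$, and necessarily $x'/\sqrt t\to\infty$. The case already proved, applied to $x'$, gives $R\ge(1-o(1))\sqrt{t(R+1)}$. This contradicts $R=o(t)$. ∎

*Proof of Corollary 2.1.* In (i), $J_t(bt)\le H(bt)=o(t)$, so near-minimizers satisfy $y=bt-o(t)$. Since $H(y)\ge\frac y{bt}H(bt)$, we get $J_t(bt)\sim H(bt)$.

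In (ii), $x_t^2/t=H(x_t)\to\infty$ and $H(x_t)/t=(H(x_t)/x_t)^2\to0$. Moreover $H(yx_t)/H(x_t)\to y^\alpha$ uniformly on $[0,z]$, by monotonicity. In both cases Theorem 2.2 gives the claim. ∎

*Proof of Theorem 2.3.* Since $D(\mathcal E)$ is dense, it contains a unit vector $w$ with $\pi(fw^2)>a$. So $\Lambda(\theta)>a\theta$ for large $\theta$, and $H$ is finite by Lemma 4.1(iii). Proposition 4.1 with $b=a$ gives the lower bound on $\mathbf P(Q>x)$.

For the upper bound, put $h=H(x)$, $B=e^{\epsilon h}$ and $F=f\wedge B$. Since $f\ge0$, the event $Q>x$ implies $A(n)>an+x-a$ for some integer $n\ge1$. By (A.1), the integers $n>B$ contribute at most $Ce^{-h}$. Assumption 2.2 gives the same bound for $\mathbf P(\int_0^B(f-F)(X_s)ds>1)$. It remains to bound
$$\sum_{n\le B}\mathbf P\Big(\int_0^n(F(X_s)-a)\,ds>x-a-1\Big).\tag{4.6}$$

Take $q=1-\epsilon$ and $\eta_0=h/x$, which is bounded. Let $N$ be the first index with $\eta_Nx\le1$. Put $c_j=\min\{c(\eta_j,a\eta_j),h\}$, so that $c_j+\eta_jx\ge h$. Lemma 4.1(ii), with parameters $(\eta_j,a\eta_j,c_j)$, supplies $f_j$ and $V_j$.

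With $b=a$, Hölder's inequality gives, for $w\ge0$ and $\eta\le\eta_j$,
$$S_s^{j,\eta}w\le(S_s^{j,\eta_j}w)^{\eta/\eta_j}(P_sw)^{1-\eta/\eta_j}.$$
Hence $\|S_s^{j,\eta}\|\le1$ and $S_s^{j,\eta}1\le V_j$. So (4.1) holds with $\Gamma=0$ and $D_j=2Be^{-c_j/2}$. By Lemma 4.3, the sum (4.6) is at most $C(N+1)B^5e^{-(1-\epsilon)h}$. As $N=O(\log h)$, this is at most $e^{-(1-7\epsilon)h}$ for large $x$. ∎

### 4.3. Proof of Proposition 4.1

Let $u$ be a $(\theta,b\theta)$-subsolution. Put $Z_s=A(s)-bs$ and $p_s=\mathbf P(Z_s>y)$. Choose a $C^1$ function $\chi$ that equals $1$ on $(-\infty,y/2]$ and $0$ on $[y/2+1,\infty)$, with $-2\le\chi'\le0$. Let $\varphi(z)=e^{\theta z}\chi(z)$. Then
$$\mathbf E[u(X_t)\varphi(Z_t)]-\pi(u)=\int_0^t\mathbf E\big[Lu(X_s)\varphi(Z_s)+((f-b)u)(X_s)\varphi'(Z_s)\big]ds.$$
To verify this, write $\varphi(Z_t)$ as the integral of its derivative, and use $P_su=u+\int_0^sP_{s'}Lu\,ds'$, the Markov property and Fubini's theorem.

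By the subsolution inequality, the expression in the last brackets is at least
$$-2e^{\theta(y/2+1)}(fu)(X_s)\mathbf 1\{Z_s>y/2\}.$$
By (A.1), $Z_t\to-\infty$ in probability, so $\mathbf E[u(X_t)\varphi(Z_t)]\to0$. Let $\phi_s(z)=\mathbf P_z(Z_s>y/2)$. Reversing time on $[0,s]$ gives
$$\pi(u)\le2e^{\theta(y/2+1)}\int_0^\infty\pi(fu\phi_s)\,ds\le2e^{\theta(y/2+1)}\|u\|\int_0^\infty\|f\phi_s\|\,ds.\tag{4.7}$$

Given $X_s$, the increments of $Z$ on $[0,s]$ and $[s,2s]$ are independent. By reversibility, each exceeds $y/2$ with probability $\phi_s(X_s)$. Therefore $\|\phi_s\|^2\le p_{2s}$. Since $\phi_s\le1$ and $f$ has all moments, Hölder's inequality gives
$$\|f\phi_s\|\le Cp_{2s}^{1/2-\epsilon/4}.$$

Cover $[0,s]$ by $n=\lceil bs/y\rceil$ intervals of length $y/b$. As $ny\le bs+y$, the event $Z_s>y$ forces $A$ to increase by more than $y$ on one of them. Hence $p_s\le(bs+y)p^*$, where $p^*$ is the minimum in the statement. Combining this with (A.1) for a large $k$,
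$$p_s^{1/2-\epsilon/4}=p_s^{(1-\epsilon)/2}\,p_s^{\epsilon/4}\le C(p^*)^{(1-\epsilon)/2}(bs+y)^{-2}.$$
The integral of the last factor is at most $1/a$. Insert these bounds in (4.7), square, and optimize over $u$. ∎

### 4.4. Proof of Proposition 4.2

We prove the bound with $1-14\epsilon$ in place of $1-\epsilon$. Take $r=\epsilon^2\gamma$, $\delta=\eta_*/2$ and $q=1-2\epsilon$, and set
$$M=\min\{J_t^r(y),\delta y\},\qquad h=\max\{M,\epsilon^{-1}\log y\},\qquad B=e^{\epsilon h},\qquad F=f\wedge B.$$
Since $t\le y^2\le B^2$, Assumption 2.2 gives
$$\mathbf P\Big(\int_0^t(f-F)(X_s)\,ds>1\Big)\le t\,\pi\big((f-B)^+\big)\le Ce^{-h}.$$
So it suffices to bound the probability that $\int_0^t(F(X_s)-m)\,ds>y-1$.

Let $\eta_0=\min\{\eta_*,y/(\sigma^2t)\}$, $\eta_j=q^j\eta_0$ and $\theta_j=\eta_j/q$. Let $N=O(\log y)$ be the first index with $\eta_Ny\le1$. Put $c_j=\min\{c(\theta_j,r),h\}$. Lemma 4.1(ii), with parameters $(\theta_j,r,c_j)$, supplies $f_j=F-\rho_j$ and $V_j$.

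We claim that (4.1) holds with
$$b=m,\qquad\Gamma(\eta)=(1+\epsilon)\sigma^2\eta^2/2,\qquad D_j=4e^{2\epsilon h-c_j/2}.$$
The first inequality in (4.1) follows from Lemma 4.2. For the second, write $S_s=S_s^{j,\eta}$ and $\tau=h/(\epsilon\gamma)$. For $s\le\tau$, monotonicity in the potential gives $S_s1\le e^{rs}V_j\le e^{\epsilon h}V_j$. Thus
$$\|\rho_jS_s1\|\le2e^{2\epsilon h-c_j/2},\qquad s\le\tau.\tag{4.8}$$

For $s>\tau$, use Lemma 4.2 to write $1=w_0+w_1$. Here $S_sw_0=e^{\lambda s}w_0$ for some $\lambda\le\Gamma(\eta)$ (possibly $w_0=0$), and $\|S_sw_1\|\le e^{-\epsilon\gamma s}$. It follows that
$$\|S_s1-e^{\lambda(s-\tau)}S_\tau1\|\le2e^{\Gamma(\eta)s-h}.$$
Together with $\rho_j\le B$, $c_j\le h$ and (4.8) at time $\tau$, this proves the claim.

Next we show that, for large $y$,
$$c_j+\psi(\theta_j)\ge h\qquad\text{for all }j.\tag{4.9}$$
We may assume that $c_j=c(\theta_j,r)$. By (4.3), the left side is at least $M$. Since $\psi(\theta_j)\ge\psi(\eta_j)\ge\eta_jy/2\ge\theta_jy/4$, it is also at least $H_r(y)/4$. This exceeds $\epsilon^{-1}\log y$ for large $y$, by (4.2) and Proposition 2.1(i).

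We can now estimate the terms in Lemma 4.3. For $\eta\le\eta_0$ we have $\eta y-\Gamma(\eta)t\ge(1-\epsilon)\psi(\eta)$. Also $\psi(\eta_0)\ge M$, so the first term is at most $Ce^{-(1-\epsilon)M}$. Concavity gives $\psi(\eta_{j+1})\ge q^2\psi(\theta_j)$, so (4.9) implies
$$D_j^2e^{\Gamma(\eta_{j+1})t-\eta_{j+1}y}\le16e^{-(1-9\epsilon)h}.$$
Since $\psi(\theta_N)\le2$, (4.9) also gives $D_N^2\le Ce^{-(1-4\epsilon)h}$.

Finally, $(N+1)t^2\le y^5\le e^{5\epsilon h}$ for large $y$, and replacing $y$ by $y-1$ costs at most a factor $e$. Lemma 4.3 therefore gives the bound $Ce^{-(1-14\epsilon)M}$. ∎

## 5. Proofs of the technical lemmas

### 5.1. Proof of Lemma 4.1

Let $G=(1+Lv+\theta fv-rv)^+$. We may assume that $G\in L^2(\pi)$, and then $fv\in L^2(\pi)$. For any $(\theta,r)$-subsolution $u$,
$$\|G\|\,\|u\|\ge\langle G,u\rangle\ge\pi(u)+\pi\big(v(Lu+\theta fu-ru)\big)\ge\pi(u).$$
This proves the inequality in (i).

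Now let $T=L+\theta F-r$, and consider the convex cone
$$\mathcal K=\{-Tv-w:\ 0\le v\in D(L),\ 0\le w\in L^2(\pi)\}.$$
Let $u$ be the constant $1$ minus its projection onto the closure of $\mathcal K$, and put $d=\|u\|$. Then $\pi(u)=d^2$, and $\langle u,k\rangle\le0$ for all $k\in\mathcal K$. So $u\ge0$, and $\langle u,Tv\rangle\ge0$ for all nonnegative $v\in D(L)$.

Suppose that $d>0$. For $s>0$, the function $u_s=e^{sT}u$ is nonnegative and lies in $D(L)$. For every $w\ge0$,
$$\langle Tu_s,w\rangle=\langle u,Te^{sT}w\rangle\ge0.$$
Hence $Tu_s\ge0$. Since $F\le f$, each $u_s$ is a $(\theta,r)$-subsolution. Letting $s\downarrow0$ gives $d\le e^{-c(\theta,r)/2}$, which also holds when $d=0$. As $(1+Tv)^+\le|1+Tv+w|$ for $w\ge0$, we conclude that
$$\inf_{0\le v\in D(L)}\|(1+Tv)^+\|\le e^{-c(\theta,r)/2}.$$
This completes (i).

For (ii), choose $v\ge0$ such that $G=(1+Tv)^+$ satisfies $\|G\|\le2e^{-c/2}$. Set
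$$V=rv+r(r-L)^{-1}G.$$
Then $(r-L)V\ge r\theta Fv+r$, so $V\ge1$. Define $\tilde f=rvF/V$, which lies between $0$ and $F$. We have $(F-\tilde f)V=F\,r(r-L)^{-1}G$, whose norm is at most $B\|G\|$.

Moreover $(L+\theta\tilde f-r)V\le0$, so the semigroup $R_s=e^{s(L+\theta\tilde f-r)}$ satisfies $R_sV\le V$. For bounded $w$, the Cauchy–Schwarz inequality gives $(R_sw)^2\le V\,R_s(w^2/V)$. By symmetry,
$$\|R_sw\|^2\le\langle R_sV,w^2/V\rangle\le\|w\|^2.$$
This proves (ii).

For (iii), suppose that $c(\theta,r)=\infty$, and let $c\to\infty$ in (ii). The functions $\tilde f$ converge boundedly in measure to $F$, and each satisfies $\theta\pi(\tilde fw^2)\le\mathcal E(w)+r\|w\|^2$. Passing to the limit and then letting $B\to\infty$ gives $\Lambda(\theta)\le r$. ∎

### 5.2. Proof of Lemma 4.2

The hypothesis says that $\theta\pi(\tilde fz^2)\le\mathcal E(z)+\epsilon\gamma\|z\|^2$ for $z\in D(\mathcal E)$. If $\pi(z)=0$, Assumption 2.1 therefore gives
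$$\eta\pi(\tilde fz^2)\le(1-\epsilon)\mathcal E(z).\tag{5.1}$$
So the quadratic form of $L+\eta(\tilde f-m)$ is at most $-\epsilon\gamma\|z\|^2$ on a subspace of codimension one. This proves the assertion about the spectral subspace.

To bound the top of the spectrum, it suffices to test unit vectors $\varphi\ge0$, because $\mathcal E(|\varphi|)\le\mathcal E(\varphi)$. Write $\varphi=b+w$ with $b=\pi(\varphi)\in[0,1]$. Since $w\ge-b$,
$$b^2+2bw\ge-\min\{w^2,1\}\ge-|w|^{4/3}.$$
Consequently,
$$\tilde f\varphi^2\le f\,\big(b^2+2bw+|w|^{4/3}\big)+\tilde fw^2.$$
Use $\pi(fw)=\mathcal E(g,w)$ and put $z=w-\eta bg$. The quadratic form at $\varphi$ is at most
$$2\eta b\,\mathcal E(g,w)-\mathcal E(w)+\eta\pi(\tilde fw^2)+\eta\pi(f|w|^{4/3})\le\frac{\sigma^2\eta^2}2-\mathcal E(z)+\eta\pi(\tilde fw^2)+C\eta\|w\|^{4/3}.$$
By Lemma A.1(i), $\pi(fg^2)<\infty$. From $w^2\le(1+\epsilon)z^2+(1+\epsilon^{-1})\eta^2g^2$ and (5.1),
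$$\eta\pi(\tilde fw^2)\le(1-\epsilon^2)\mathcal E(z)+C\eta^3.$$
By Young's inequality, $C\eta\|w\|^{4/3}\le\epsilon^2\gamma\|z\|^2+C'\eta^{7/3}$ for $\eta\le1$. The form is thus at most $\sigma^2\eta^2/2+C\eta^{7/3}$, where $C$ does not depend on $\tilde f$ or $\theta$. It remains to take $\eta_*$ small. ∎

### 5.3. Proof of Lemma 4.3

Let $E$ be the event to be estimated. Put
$$U_j=\eta_{j+1}\int_0^t\rho_j(X_s)\,ds,\qquad E_j=\{U_j>1\},\qquad W_j=\exp\Big(\eta_j\int_0^t(f_j(X_s)-b)\,ds\Big).$$
On $E\cap E_j^c$ we have $W_j\ge e^{\eta_jy-2}$. Every path belongs to $E_0^c$, to $E_N$, or to some $E_j\cap E_{j+1}^c$ with $j<N$. Hence
$$\mathbf P(E)\le e^{2-\eta_0y}\,\mathbf EW_0+\sum_{j<N}e^{2-\eta_{j+1}y}\,\mathbf E[W_{j+1};E_j]+\mathbf EU_N^2.$$
By (4.1), $\mathbf EW_0\le e^{\Gamma(\eta_0)t}$ and $\mathbf EU_N^2\le\eta_0^2t^2D_N^2$.

For the middle terms, write $\eta=\eta_{j+1}$ and $\rho(s)=\rho_j(X_s)$. We have $\mathbf 1_{E_j}\le4\big(1-(1+U_j)e^{-U_j}\big)$, and
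$$1-(1+U_j)e^{-U_j}=\eta^2\iint_{0<s<s'<t}\rho(s)\rho(s')\exp\Big(-\eta\int_0^s\rho-\eta\int_{s'}^t\rho\Big)\,ds\,ds'.$$
Indeed, both sides equal the probability that a Poisson process of intensity $\eta\rho$ has at least two points, with $s$ the first and $s'$ the last.

Multiply the integrand by $W_{j+1}$, and use $f_{j+1}-\rho_j\le f_j$ on the two outer time intervals. By the Markov property and symmetry, the expectation of the product is at most
$$\big\langle\rho_jS_s^{j,\eta}1,\ S_{s'-s}^{j+1,\eta}\big(\rho_jS_{t-s'}^{j,\eta}1\big)\big\rangle\le D_j^2e^{\Gamma(\eta)t}.$$
Thus $\mathbf E[W_{j+1};E_j]\le2\eta_0^2t^2D_j^2e^{\Gamma(\eta)t}$, which proves the lemma. ∎

## Appendix A. Results on Markov processes

We use the moderate deviation theorem for bounded functions.

**Result A.1** (see [21]). *Under Assumption 2.1, let $k$ be a bounded function with asymptotic variance $\sigma_k^2>0$. If $\sqrt t\ll z\ll t$, then*
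$$\log\mathbf P\Big(\int_0^t(k(X_s)-\pi(k))\,ds>z\Big)\sim-\frac{z^2}{2\sigma_k^2t}.$$

This also follows from the Gärtner–Ellis theorem, since the simple isolated top eigenvalue of $L+\eta(k-\pi(k))$ equals $\sigma_k^2\eta^2/2+O(\eta^3)$.

**Lemma A.1.** *(i) The function $g$ has finite moments of all orders. For $a_0>m$ and $k\ge1$, there is $C$ such that*
$$\mathbf P(A(s)>bs+y)\le C(bs+y)^{-k}\qquad(b\ge a_0,\ s\ge0,\ y>0).\tag{A.1}$$

*(ii) Let $E_1,\dots,E_k$ depend on time intervals that are at distance at least $\ell$ from each other and from $0$. Then*
$$\Big|\mathbf P_\nu\Big(\bigcap_iE_i\Big)-\prod_i\mathbf P(E_i)\Big|\le Cke^{-\gamma\ell}.$$
*If $\nu=\pi$, the distance from $0$ is not needed.*

*(iii) If $0\le k\in L^2(\pi)$ and $0\le\eta\,\pi(k)\le\gamma/2$, then*
$$\mathbf E\exp\Big(-\eta\int_0^t(k(X_s)-\pi(k))\,ds\Big)\le\exp\big(2t\eta^2\|k\|^2/\gamma\big).\tag{A.2}$$

*(iv) If $\sqrt t\ll z\ll t$, then $\log\mathbf P(A(t)-mt>z)\ge-(1+o(1))\,z^2/(2\sigma^2t)$.*

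*Proof.* (i) Interpolation between $L^2$ and $L^\infty$ shows that $P_t-\pi$ decays exponentially on each $L^k$ with $2\le k<\infty$. So $g=\int_0^\infty P_t(f-m)\,dt$ has all moments. The sequence $A(n)-mn+g(X_n)-g(X_0)$ is a martingale whose increments are stationary and have all moments. Burkholder's inequality, with Jensen's inequality for the fractional part of $s$, gives $\mathbf E|A(s)-ms|^{2k}\le Cs^k$. Now (A.1) follows from Markov's inequality, since $bs+y-ms\ge(1-m/a_0)(bs+y)$ and $s\le(bs+y)/a_0$.

(ii) By the Markov property and $\|P_\ell-\pi\|\le e^{-\gamma\ell}$, variables bounded by $1$ and separated by time $\ell$ have covariance at most $e^{-\gamma\ell}$ in absolute value. Apply this repeatedly, with $\frac{d\nu}{d\pi}(X_0)$ as the first factor.

(iii) By approximation we may take $k$ bounded. At a unit vector $b+w$ with $\pi(w)=0$, the quadratic form of $L-\eta(k-\pi(k))$ is at most
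$$2\eta\|k\|\,\|w\|-(\gamma-\eta\pi(k))\|w\|^2\le2\eta^2\|k\|^2/\gamma.$$

(iv) Write $f=f\wedge B+k$. By (A.2), the centered integral of $k$ is below $-\epsilon z$ with probability at most $\exp(-\gamma\epsilon^2z^2/(8t\|k\|^2))$. For large $B$, this is negligible compared with the probability in Result A.1 for $f\wedge B$ at level $(1+\epsilon)z$. Subtract the former from the latter, let $B\to\infty$, and then let $\epsilon\downarrow0$. ∎

## Appendix B. Computing $H$: proof of Proposition 2.2

All three processes are well known to have a spectral gap. We show that, for every $\epsilon$ and every sufficiently small $r$, the following holds for all small $\theta$:
$$(1-\epsilon)c^*(\theta)-C_r\le c(\theta,r)\le(1+\epsilon)c^*((1-\epsilon)\theta)+C_r.\tag{B.1}$$
This is enough. As $c^*$ is finite, both $H_r(x)$ and $\inf_\theta\{\theta x+c^*(\theta)\}$ are $o(x)$, so only small $\theta$ matter in either infimum. We then pass from $H_r$ to $H$ by (4.2) and Lemma 4.4. In each case the upper bound in (B.1) comes from a subsolution, and the lower bound from Lemma 4.1(i).

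**The M/M/1 queue.** Here $L$ is bounded. Put
$$\omega(s)=\operatorname{arcosh}\Big(1+\frac{(\gamma-s)^+}{2\sqrt{\lambda\mu}}\Big),$$
so that $e^{2\omega(0)}=\mu/\lambda$. Let $w(k)=\exp\sum_{0\le j<k}(\omega(0)+\beta_j)$, and set $\beta_{-1}=-\omega(0)$. Then
$$\frac{Lw}w(k)=\sqrt{\lambda\mu}\,\big(e^{\beta_k}+e^{-\beta_{k-1}}\big)-\lambda-\mu,\qquad\pi(k)w(k)^2=\pi(0)\exp\Big(2\sum_{0\le j<k}\beta_j\Big).$$
Note also that $2\sqrt{\lambda\mu}\cosh\omega(s)-\lambda-\mu=-\min\{s,\gamma\}$. Below, $K=K(r)$ is a large integer.

For the upper bound, let $\omega_j=\omega(\theta f(j\vee0)-2r)$, which is nonincreasing in $j$. For $k\ge0$ take
$$\beta_k=\frac1K\sum_{k-K<j\le k}\omega_j-\frac1K.$$
Then $\beta_k\ge\omega_k-1/K$ and $\beta_{k-1}\le\beta_k+C/K$. Hence $Lw/w\ge2r-\theta f-C/K\ge r-\theta f$. Moreover $\pi(w)\ge\pi(0)$ and $\pi(w^2)\le C_r\exp(2\sum_{j\ge0}\omega_j)$. For small $r$, uniform continuity gives $\omega(s-2r)\le(1+\epsilon)\omega((1-\epsilon)s)$ for all $s\ge0$. This proves the upper bound.

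For the lower bound, let $\omega_j=\omega(\theta f(j))$ and
$$\beta_k=-\frac1K\sum_{k\le j<k+K}\omega_j.$$
Then $w\ge1$ and $|\beta_k|\le\omega_k$. For small $\theta$, also $|\beta_k-\beta_{k-1}|\le C/K$ for all $k\ge0$. Let $N=\min\{k:\theta f(k)\ge\gamma\}$ and $v=(2/r)\,w\mathbf 1_{[0,N)}$. The function $1+Lv+\theta fv-rv$ is nonpositive below $N$, equals $1+\mu v(N-1)$ at $N$, and equals $1$ above $N$. Its positive part therefore has squared norm at most $C_r\exp(-2\sum_j\omega_j)=C_re^{-c^*(\theta)}$.

**Langevin diffusions.** Put $R=\theta^{-1/(p-2\kappa)}$ and $y=x/R$. For $y\ge0$, let $\omega(y)=\sqrt{(y^{2\kappa}/4-y^p)^+}$, with support $[0,y_0]$. Then $c^*(\theta)=DR^{\kappa+1}$, where $D=2\int_0^{y_0}\omega$. If $w(0)=1$ and $(\log w)'(x)=R^\kappa\phi(y)$, then
$$\frac{Lw+\theta fw}w=R^{2\kappa}\big[\phi^2-\operatorname{sgn}(y)|y|^\kappa\phi+|y|^p\big]+R^{\kappa-1}\phi'.\tag{B.2}$$
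On $[0,y_0]$, the bracket has roots $\phi=y^\kappa/2\pm\omega$. Our test functions are $C^2$ and grow at most exponentially together with their first two derivatives, so they lie in $D(L)$.

For the upper bound, choose a positive $C^1$ function $\phi$, constant near $\pm\infty$, such that
$$\phi>y^\kappa/2+\omega\ \text{ on }[0,y_0],\qquad\sup_{z\ge0}\int_0^z(2\phi-y^\kappa)\,dy<(1+\epsilon)D.$$
This is achieved by letting $\phi$ fall below $y_0^\kappa/2$ just after $y_0$. The bracket in (B.2) is then bounded below on $\mathbb R$ by a positive constant, so $w$ is a $(\theta,r)$-subsolution for small $\theta$. We have $\pi(w)\ge1/2$, and Laplace's method gives $\log\pi(w^2)\le(1+\epsilon)DR^{\kappa+1}$.

For the lower bound, fix $y_1<y_0$ and take $\phi=(1+\delta)(y^\kappa/2-\omega)$ on $(0,y_1]$, with $\delta>0$ so small that $\phi<y^\kappa/2$. On this interval the bracket is at most $-y^p/C$, while $\phi\le Cy^{p-\kappa}$ and $|\phi'|\le Cy^{p-\kappa-1}$. So for $1\le x\le y_1R$, the expression (B.2) is at most
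$$\theta\big(-x^p/C+Cx^{p-\kappa-1}\big)\le C'\theta.$$
Multiply $(\log w)'$ by a fixed smooth cutoff that vanishes near $0$ and equals $1$ on $[1,\infty)$, and extend $w$ evenly. Then $w\ge1$ and $Lw+\theta fw\le C\theta w$ on $|x|\le y_1R$.

Let $v$ be $2w/r$, cut off smoothly on the layer $y_1R-1\le|x|\le y_1R$. For small $\theta$, the function $1+Lv+\theta fv-rv$ is nonpositive for $|x|\le y_1R-1$, is at most $C_rR^Cw$ on the layer, and equals $1$ beyond it. Hence
$$c(\theta,r)\ge R^{\kappa+1}\Big(\int_0^{y_1}(y^\kappa-2\phi)\,dy-o(1)\Big).$$
The integral tends to $D$ as $\delta\downarrow0$ and $y_1\uparrow y_0$.

**Resampling processes.** The indicator of $\{\theta f\ge1+r\}$ is a $(\theta,r)$-subsolution, which gives the upper bound. For the lower bound, put $K=2(1+r)/r$ and
$$v=\frac{K\,\mathbf 1\{\theta f<1\}}{1+r-\theta f}.$$
By dominated convergence, $\pi(v)\to K-2$ as $\theta\downarrow0$. On $\{\theta f<1\}$ we have $1+Lv+\theta fv-rv=1+\pi(v)-K$, which is negative for small $\theta$. Elsewhere this function is at most $K$. Thus $c(\theta,r)\ge c^*(\theta)-2\log K$.

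Finally, given $H_0$, choose the law of $f$ so that
$$\pi(f\ge y)=\exp\Big(-\sup_{x\ge0}\{H_0(x)-x/y\}\Big),\qquad y>0.$$
The right side is positive, continuous and nonincreasing. It is at most $\min\{1,e^{1-H_0(y)}\}$, so $f$ has all moments. By concave duality, $\inf_\theta\{\theta x+c^*(\theta)\}=H_0(x)$ for $x>0$. ∎
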